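\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,enumerate,mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title{Optimal regularity for the $L_p$ Minkowski problem with $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

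\begin{abstract}
We determine the optimal regularity of solutions to the $L_p$ Minkowski problem in $\R^{n+1}$, $n\ge2$, for positive smooth densities and all $p\in(-n+1,1)$. If $p\le -n+3$, then every solution is a hypersurface of class $C^{k,\gamma}$ with $k+\gamma=\frac{n+p}{n+p-1}$, which is exactly the regularity of an example of Choi, Kim, and Lee. If $p>-n+3$, then we construct a solution that is not $C^1$. In particular, solutions to the logarithmic Minkowski problem are $C^{1,\frac12}$ in $\R^4$, and can fail to be $C^1$ in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

The classical Minkowski problem is to recover a convex body from its surface area measure. When the measure has a positive smooth density, the body has a smooth boundary by the works of Pogorelov \cite{Pog78}, Cheng--Yau \cite{CY76}, and Caffarelli \cite{Caf90a,Caf90b}.

\bigskip

In the $L_p$ Minkowski problem of Lutwak \cite{Lut93}, the surface area measure is weighted by a power of the support function. The case $p=0$ is the logarithmic Minkowski problem \cite{BLYZ13}. For a density $f$ on $\bS^n$, the problem takes the form
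\begin{equation}\label{eq:MA}
u^{1-p}\det(u_{ij}+u\delta_{ij})=f\quad\text{on }\bS^n.
\end{equation}
Let $p<1$, and let $\Omega\subset\R^{n+1}$ be a convex body containing the origin, with support function $u$ and surface area measure $S(\Omega,\cdot)$. As in \cite{BBC20,CKL}, we call $\Sigma=\pa\Omega$ a \emph{generalized solution} to \eqref{eq:MA} if
\begin{equation}\label{eq:gen}
u^{1-p}\dd S(\Omega,\cdot)=f\dd\sigma
\end{equation}
as measures, where $\sigma$ is the spherical Lebesgue measure. If the origin lies on $\Sigma$, then $u$ has a zero, and $\Sigma$ may be singular although $f$ is positive and smooth. We ask how singular it can be. Here, $\Sigma$ is of class $C^{k,\gamma}$ if it is locally a rotated graph of a $C^{k,\gamma}$ function.

\bigskip

We recall what is known for positive smooth $f$. For $p\le -n+1$, all solutions are smooth by Andrews \cite{And00} and Chou--Wang \cite{CW06}. For $p\in(-n+1,1)$, Bianchi--B\"or\"oczky--Colesanti \cite{BBC20} proved that $\Sigma$ is $C^1$ if $p<-n+3$, and they left the $C^1$ regularity open for larger $p$. In the same range $p<-n+3$, the associated Gauss curvature flow has $C^{1,\gamma}$ estimates with an unspecified $\gamma>0$, due to Daskalopoulos--Savin \cite{DS12}. Choi--Kim--Lee \cite{CKL} proved that $\Sigma$ is $C^{1,1}$ if $p\le -n+2$. They also constructed, for each $p\in(-n+1,1)$, a solution with a flat side which is no better than $C^{k,\gamma}$, where $k+\gamma=\frac{n+p}{n+p-1}$; see \cite[Theorem 6.1]{CKL}. Their estimate meets their example only at $p=-n+2$.

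\bigskip

In this paper, we show that no solution is less regular than this example as long as $p\le -n+3$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $p<1$, and $-n+1<p\le -n+3$. Define $k\in\mathbb{N}$ and $\gamma\in(0,1]$ by
\begin{equation*}
k+\gamma=\frac{n+p}{n+p-1}.
\end{equation*}
If $f$ is positive and smooth, then every generalized solution $\Sigma$ to \eqref{eq:MA} is of class $C^{k,\gamma}$. Moreover, around each of its points, $\Sigma$ is the graph of a function with $C^{k,\gamma}$ norm at most $C$ over a ball of radius $r_0$ in the tangent hyperplane. The positive constants $r_0$ and $C$ depend only on $n$, $p$, $\diam\Sigma$, $\min f$, and $\|f\|_{C^{k+1}(\bS^n)}$.
\end{theorem}

The exponent is optimal for every $p$ by \cite[Theorem 6.1]{CKL}. The range of $p$ is optimal as well.

\begin{theorem}\label{thm:counter}
If $-n+3<p<1$, then there are a positive smooth function $f$ and a generalized solution $\Sigma$ to \eqref{eq:MA} whose normal cone at the origin is two-dimensional. In particular, $\Sigma$ is not of class $C^1$.
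\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Together with the smooth range $p\le -n+1$, the two theorems give the optimal regularity for all $p<1$. For such $p$, all solutions are $C^2$ if and only if $p<-n+2$, and all solutions are $C^1$ if and only if $p\le -n+3$. The latter answers the question left open in \cite{BBC20}.
\item The regularity does not deteriorate gradually. Solutions are $C^{1,\frac12}$ at $p=-n+3$, and can be merely Lipschitz for any larger $p<1$. For the logarithmic Minkowski problem, the optimal class is $C^{1,1}$ in $\R^3$ by \cite{CKL}, $C^{1,\frac12}$ in $\R^4$, and $C^{0,1}$ in higher dimensions.
\item Chou--Wang \cite{CW06} obtained $C^1$ regularity for solutions of $\mathrm{d}S(\Omega,\cdot)=u^{p-1}f\dd\sigma$. As explained in \cite{BBC20}, this notion is more restrictive than \eqref{eq:gen}, since it forbids flat sides through the origin. Hence it does not conflict with Theorem \ref{thm:counter}.
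\end{enumerate}
\end{remark}

\bigskip

The proof of Theorem \ref{thm:main} starts from the following weighted curvature estimate.

\begin{theorem}\label{thm:curv}
Let $n\geq 2$ and $p<1$, and let $\Sigma$ be a generalized solution to \eqref{eq:MA} with positive smooth $f$. Wherever $u>0$, the principal curvatures satisfy
\begin{equation*}
C^{-1}u\le\lambda_i\le Cu^{-n+2-p},
\end{equation*}
where $C$ depends only on $n$, $p$, $\diam\Sigma$, $\min f$, and $\|f\|_{C^2(\mathbb{S}^n)}$.
\end{theorem}

The idea of bounding $u/\lambda_{\min}$ is taken from \cite{CKL}, where its parabolic counterpart is estimated along the flow for $p\le -n+2$. We give an elliptic proof for all $p<1$ by a Pogorelov-type computation. For $p<-n+2$, the upper bound decays with $u$, and rescaled interior estimates turn this decay into higher regularity.

For $p>-n+2$, the upper bound blows up as $u\to0$, and the main work is to recover the optimal exponent. We apply the maximum principle to a function of two points, a method familiar from \cite{Kor83,And15}. It excludes interior extrema among the pairs that are ordered by the values of the support function in a chart. What remains are the pairs on a common level set. We control them by a growth estimate and a weighted bound for a $2\times2$ minor of the second fundamental form.

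\bigskip

The exponent in Theorem \ref{thm:main} also appears in the work of Huang--Wang--Zhou \cite{HWZ} on Gauss curvature flows with a flat side. They assume that the initial flat side is smooth, uniformly convex, and nondegenerate. We have no such information: the face containing the origin may have any dimension, and the origin may lie on its relative boundary. For $p>1$, which we do not treat, \eqref{eq:MA} is an obstacle problem; see \cite{JTX,JMSTX}.

\bigskip

The rest of the paper has five sections. Section \ref{sec:prelim} collects known facts and notation. In Section \ref{sec:curv} we prove Theorem \ref{thm:curv} and two consequences of the equation near the zero set of $u$. Section \ref{sec:modulus} contains the estimates for $-n+2<p\le-n+3$. Theorems \ref{thm:main} and \ref{thm:counter} are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}, respectively.

\section{Preliminaries}\label{sec:prelim}

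Throughout, $n\ge2$, $p<1$, $f$ is positive and smooth, and
\begin{equation*}
q:=1-p>0,\qquad m:=n+p-1=n-q.
\end{equation*}
Thus Theorem \ref{thm:main} concerns $0<m\le2$, and $k+\gamma=1+\frac1m$. Until Section \ref{sec:pf2}, $\Sigma=\pa\Omega$ is a generalized solution, and $c,C$ are positive constants depending only on the quantities listed in the theorem being proved.

\subsection{\texorpdfstring{$L_p$}{Lp} Minkowski problem}

By \eqref{eq:gen}, the set $\{u=0\}$ has measure zero. Outside of it, the solution is regular.

\begin{thmx}[{\cite[Theorem 1.1]{BBC20}} and \cite{Caf90a,Caf90b}]\label{thm:A}
On $\{u>0\}\subset\bS^n$, the function $u$ is smooth, the matrix $b_{ij}=u_{ij}+u\delta_{ij}$ is positive definite, and \eqref{eq:MA} holds classically.
\end{thmx}

The eigenvalues of $b$ are the reciprocals of the principal curvatures. The next fact is \cite[Lemma 5.3]{CKL} when $p\le-n+2$.

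\begin{lemma}\label{lem:inradius}
The body $\Omega$ contains a ball of radius $c$.
\end{lemma}

\begin{proof}
Recall that $\int u\dd S=(n+1)|\Omega|$, $u\le\diam\Sigma$, and $S(\Omega,\bS^n)\le C$. Hence $\int f\dd\sigma=\int u^q\dd S\le C|\Omega|^{\min\{q,1\}}$, where we use H\"older's inequality if $q<1$. So $|\Omega|\ge c$, and the claim follows from the diameter bound.
\end{proof}

Given $\nu_0\in\bS^n$, rotate $\nu_0$ to $-e_{n+1}$, extend $u$ to be homogeneous of degree one, and put $w(y)=u(y,-1)$ for $y\in\R^n$. We call this the \emph{chart at $\nu_0$}. The function $w\ge0$ is convex, $|Dw|\le\diam\Sigma$, and
\begin{equation}\label{eq:w}
\det D^2w=gw^{-q}\quad\text{in }\{w>0\},\qquad g(y)=(1+|y|^2)^{-\frac{m+2}{2}}f\bigg(\frac{(y,-1)}{\sqrt{1+|y|^2}}\bigg).
\end{equation}
On bounded sets, the eigenvalues of $D^2w$ are comparable to those of $b$. The graph of the Legendre transform $v$ of $w$ is the lower part of $\Sigma$, and $(y,-1)$ is an outer normal at $(x,v(x))$ if and only if $x\in\pa w(y)$. Where $w>0$, we have $x=Dw(y)$, $D^2v(x)=(D^2w(y))^{-1}$, and $w=x\cdot Dv-v$.

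\subsection{Monge--Amp\`ere equation}

We refer to \cite{Fig17} for the basic theory of Aleksandrov solutions, including the comparison principle, the weak convergence of Monge--Amp\`ere measures, and the Dirichlet problem on a ball. The following facts can also be found there.

\begin{thmx}[Aleksandrov, Caffarelli \cite{Caf90a,Caf90b}]\label{thm:B}
Let $\phi$ be a convex function on a bounded open convex set $S\subset\R^n$, and let $0<\Lambda_1\le\Lambda_2$.
\begin{enumerate}[\normalfont(i)]
\item If $\det D^2\phi\ge\Lambda_1$, then $\Lambda_1|S|^2\le C_n(\osc_S\phi)^n$. If $\det D^2\phi\le\Lambda_2$ and $\phi$ is constant on $\pa S$, then $(\osc_S\phi)^n\le C_n\Lambda_2|S|^2$.
\item If $\Lambda_1\le\det D^2\phi\le\Lambda_2$, then the contact set of $\phi$ with a supporting affine function is either a point or has no extreme point in $S$.
\item Let $\det D^2\phi=G\in[\Lambda_1,\Lambda_2]$, let $\phi=0$ on $\pa S$, and let $S$ lie between concentric balls of radii $1$ and $n$. Then the minimum point of $\phi$ has distance at least $c(n,\Lambda_1,\Lambda_2)$ from $\pa S$, and $\phi$ satisfies interior $C^{2,\frac12}$ estimates in terms of $n,\Lambda_1,\Lambda_2$, and the local $C^{0,\frac12}$ norms of $G$.
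\end{enumerate}
\end{thmx}

\subsection{Notations}

We write $H[\xi,\eta]=\xi^TH\eta$ and $H[\xi]=H[\xi,\xi]$. In a chart, $(w^{ij})$ is the inverse of $D^2w$, and
\begin{equation*}
\cL\phi=w^{ij}\phi_{ij},\qquad|\nabla\phi|^2=w^{ij}\phi_i\phi_j.
\end{equation*}
By \eqref{eq:w},
\begin{equation}\label{eq:Lw}
\cL w=n,\qquad\cL w_l=(\log g)_l-q\frac{w_l}{w}.
\end{equation}
Where $w(y)>0$, we set
\begin{equation*}
P=|\nabla w|^2=D^2v[x],\qquad h=\min\Big\{w,\frac{w^2}{P}\Big\},\qquad E(y,z)=w(z)-w(y)-Dw(y)\cdot(z-y).
\end{equation*}

\section{Principal curvature bound}\label{sec:curv}

To keep the maximum point away from $\{u=0\}$, we translate the body slightly.

\begin{proof}[Proof of Theorem \ref{thm:curv}]
Fix an interior point $X_0$ of $\Omega$ and $\delta\in(0,1)$, and let $\hat u(\nu)=u(\nu)+\delta X_0\cdot\nu$. Since $X_0\cdot\nu<u(\nu)$, we have $\hat u<2u$. Hence $u$ is smooth near the compact set $\{\hat u\ge0\}$. Put $\rho=\frac12(u^2+|\bar\nabla u|^2)$, where $\bar\nabla$ is the connection of $\bS^n$, and maximize
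\begin{equation*}
G=\log b[\xi]+\log\hat u+\rho
\end{equation*}
over the points of $\{\hat u>0\}$ and unit tangent vectors $\xi$. At the maximum, choose an orthonormal frame in which $b$ is diagonal and $\xi=e_1$. Let $L=b^{ij}\bar\nabla_i\bar\nabla_j$ and $\varphi=\log\det b=\log f-q\log u$. The tensor $b_{ijl}$ is symmetric, and $b_{11ii}=b_{ii11}+b_{11}-b_{ii}$. Therefore,
\begin{gather*}
Lb_{11}=\varphi_{11}+\sum_{i,j}b^{ii}b^{jj}b_{ij1}^2+b_{11}\tr b^{-1}-n,\qquad\varphi_{11}\ge-C-q\frac{b_{11}}{u},\\
L\hat u=n-\hat u\tr b^{-1},\qquad\rho_i=b_{ii}u_i,\qquad L\rho=\tr b-nu+\bar\nabla u\cdot\bar\nabla\varphi\ge b_{11}-\frac Cu.
\end{gather*}
The terms with $\tr b^{-1}$ cancel in $LG$. Keeping only the terms with $i=1$ or $j=1$ in the double sum, we get
\begin{equation*}
0\ge LG\ge\sum_{i>1}b^{ii}\Big(\frac{b_{11i}^2}{b_{11}^2}-\frac{\hat u_i^2}{\hat u^2}\Big)-\frac{\hat u_1^2}{b_{11}\hat u^2}-\frac{C}{b_{11}}-\frac Cu+b_{11}.
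\end{equation*}
Since $G_i=0$, we have $b_{11i}/b_{11}=-\hat u_i/\hat u-b_{ii}u_i$. So the sum is at least $2\sum_{i>1}\hat u_iu_i/\hat u\ge-C/\hat u$. Multiplying by $b_{11}\hat u^2$ gives $(b_{11}\hat u)^2\le Cb_{11}\hat u+C$. Thus $G\le C$, and $\delta\to0$ yields $b\le Cu^{-1}I$. Since $\det b=fu^{-q}$, it follows that $b\ge cu^{n-1-q}I=cu^{m-1}I$.
\end{proof}

In any chart, Theorem \ref{thm:curv} reads
\begin{equation}\label{eq:hess}
cw^{m-1}I\le D^2w\le Cw^{-1}I\quad\text{in }B_2\cap\{w>0\}.
\end{equation}

Next we show that $u$ can be small only near one point. For $m<2$, segments of zeros are excluded by \cite[Proposition 1.3]{BBC20}, which builds on \cite{Caf93}. We reach $m=2$ by summing a similar estimate over dyadic scales.

\begin{lemma}\label{lem:zero}
Let $0<m\le2$, and let $\nu_*$ be a minimum point of $u$ on $\bS^n$. For each $r\in(0,1)$, we have $u(\nu)\ge c(r)>0$ whenever $\dist(\nu,\nu_*)\ge r$.
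\end{lemma}

\begin{proof}
Suppose that $\dist(\nu,\nu_*)\ge r$ and $u(\nu)\le\e$ with $\e$ small. Then $u(\nu_*)\le\e$, and Lemma \ref{lem:inradius} gives $c\le u(\nu)+u(-\nu)\le2\e+C|\nu+\nu_*|$. Hence $|\nu+\nu_*|\ge c$, and $u\le C\e$ on the arc from $\nu$ to $\nu_*$ by convexity. In the chart at the midpoint of this arc, we may assume that $w(0,y_n)\le C\e$ for $|y_n|\le r/2$, where $y=(y',y_n)$.

Let $\e\le\rho\le\frac12$ and $U_\rho=\{\rho<|y'|<2\rho,\ |y_n|<r/4\}$. On $\{|y'|\le2\rho,\ |y_n|\le r/2\}$ we have $0\le w\le C\rho$. By convexity in $y_n$, this implies $\int_{U_\rho}w_{nn}\le C\rho^n/r$. Since $\det D^2w\le w_{nn}\det D^2_{y'}w$ almost everywhere,
\begin{equation*}
cr\rho^{n-1-\frac q2}\le\int_{U_\rho}(\det D^2w)^{\frac12}\le\Big(\frac{C\rho^n}{r}\Big)^{\frac12}\Big(\int_{U_\rho}\det D^2_{y'}w\Big)^{\frac12}.
\end{equation*}
Thus $\int_{U_\rho}\det D^2_{y'}w\ge cr^3\rho^{m-2}\ge cr^3$. On the other hand, $\int\det D^2_{y'}w\dd y'\le C$ for each $y_n$, because $w$ is Lipschitz. Summing over dyadic $\rho$, we obtain $r^2\log(1/\e)\le C$.
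\end{proof}

The quantity $h$ is the height up to which the sections of $w$ do not feel the singular factor in \eqref{eq:w}.

\begin{lemma}\label{lem:section}
Let $0<m\le2$. In any chart, let $y_0\in\overline B_1$, $w_0=w(y_0)>0$, $h_0=h(y_0)$, and $H=D^2w(y_0)$. For a small constant $c_0$, the ellipsoid $\cE=\{y:H[y-y_0]\le c_0h_0\}$ lies in $B_{1/2}(y_0)$, and
\begin{equation}\label{eq:ellipsoid}
\tfrac12w_0\le w\le2w_0,\qquad cH\le D^2w\le CH,\qquad h\le Ch_0\quad\text{in }\cE.
\end{equation}
Moreover, at $x_0=Dw(y_0)$,
\begin{equation}\label{eq:Djv}
|D^jv|\le Ch_0^{1-\frac j2}|D^2v|^{\frac j2}\quad\text{for }2\le j\le k+1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be the tangent function of $w$ at $y_0$, and $S_t=\{w<\ell+t\}$. Call $t\in(0,w_0]$ admissible if $S_t\subset B_{1/2}(y_0)$ and $|w-w_0|\le w_0/2$ in $S_t$. All small $t$ are admissible.

For admissible $t$, John's lemma gives a matrix $T$ such that $\hat S=T^{-1}(S_t-y_0)$ lies between concentric balls of radii $1$ and $n$. In particular, $|T|\le1$. The function $\hat w(\hat y)=t^{-1}(w-\ell)(y_0+T\hat y)$ equals $1$ on $\pa\hat S$, has minimum $\hat w(0)=0$, and solves
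\begin{equation*}
\det D^2\hat w=\frac{(\det T)^2}{t^nw_0^q}\,g(y_0+T\hat y)\Big(\hat\ell+\frac{t}{w_0}\hat w\Big)^{-q},\qquad\hat\ell(\hat y)=\frac{\ell(y_0+T\hat y)}{w_0}.
\end{equation*}
The expression in the last parentheses lies in $[\frac12,\frac32]$. Hence the constant factor is comparable to $1$ by Theorem \ref{thm:B}(i). The function $\hat\ell$ is affine and bounded on $\hat S$, and $\hat w$ is locally Lipschitz. So Theorem \ref{thm:B}(iii) and the Schauder estimates give
\begin{equation}\label{eq:normalized}
cI\le D^2\hat w\le CI,\qquad|D^j\hat w|\le C\quad(j\le k+1)\qquad\text{in }B_c\subset\hat S.
\end{equation}
In particular, $T^THT$ is comparable to $tI$, and thus $H[y-y_0]\le Ct$ in $S_t$. Using \eqref{eq:hess} and $m\le2$, we find in $S_t$ that
\begin{equation*}
|w-w_0|\le C\sqrt{tP(y_0)}+t,\qquad|y-y_0|^2\le Ctw_0^{1-m}\le Ct/w_0.
\end{equation*}
If $t\le\delta h_0$ for a small constant $\delta$, then these bounds are at most $w_0/4$ and $1/16$. By continuity in $t$, the value $t=\delta h_0$ is admissible. We fix this $t$.

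For small $c_0$ we have $\cE\subset y_0+TB_c$, which gives the first two claims in \eqref{eq:ellipsoid}. Consequently, $|H^{-1/2}(Dw(y)-x_0)|^2\le Ch_0\le Cw_0$ in $\cE$. Hence $P(y_0)\le C(P(y)+w_0)$, and the third claim follows. Finally, up to an affine function, $v(x)$ equals $t\hat v(T^T(x-x_0)/t)$, where $\hat v$ is the Legendre transform of $\hat w$. By \eqref{eq:normalized}, $|D^jv(x_0)|\le Ct^{1-j}|T|^j$. Since $|T|^2\le Ct|H^{-1}|$, we obtain \eqref{eq:Djv}.
\end{proof}

\section{Modulus of convexity}\label{sec:modulus}

In this section $1<m\le2$, and we work in the chart at a minimum point $\nu_*$ of $u$. By Lemma \ref{lem:zero}, $w$ is positive and smooth in $\R^n\setminus\{0\}$, and $0$ is its only minimum point. Our goal is the following estimate.

\begin{theorem}\label{thm:modulus}
If $y,z\in\overline B_{1/2}$, $y\ne0$, and $w(z)\le w(y)$, then $E(y,z)\ge c|y-z|^{1+m}$.
\end{theorem}

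We first fix some exponents. Let $\alpha=\frac{n+1}{n+1+q}$. We claim that
\begin{equation*}
1+\alpha m<2+\frac{2(m-1)}{\max\{q,2\}}.
\end{equation*}
This is clear if $q\le2$. If $q>2$, we use $q\ge n-2\ge(m-1)(n-2)$ to get
\begin{equation*}
\alpha m-1=\frac{(m-1)(n+1)-q}{n+1+q}\le\frac{3(m-1)}{n+1+q}<\frac{2(m-1)}{q}.
\end{equation*}
Hence we can choose $A>\max\{q,2\}$, depending only on $n$ and $p$, such that
\begin{equation}\label{eq:beta}
\beta:=2+\frac{2(m-1)}{A}\quad\text{satisfies}\quad1+\alpha m<\beta<1+m.
\end{equation}

\subsection{Growth estimate}

\begin{lemma}\label{lem:growth}
We have $w(y)\ge c|y|^\beta$ in $B_2$.
\end{lemma}

\begin{proof}
Let $w_*=w(0)$. For $y\ne0$, define
\begin{equation*}
\psi=y\cdot Dw-w+w_*>0,\qquad\Xi=\psi^\alpha w^{1-\alpha}.
\end{equation*}
Let $K$ be large and $\rho\in(0,1)$ be small, to be chosen below, and let $\e>Kw_*$. The function $|y|^\beta/(\Xi+\e)$ tends to $0$ at the origin. We claim that its maximum over $\overline B_\rho\setminus\{0\}$ is attained on $\pa B_\rho$.

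Suppose that the maximum, say $1/c_*$, is attained at an interior point $y$. There we set
\begin{equation*}
Q=D^2w[y]=y\cdot D\psi,\qquad\kappa=\frac Q\psi>0,\qquad s=\frac{y\cdot Dw}{w}\ge1-\frac{w_*}{w}\ge0,\qquad j=\kappa-s.
\end{equation*}
The Cauchy--Schwarz inequality gives $|\nabla\phi|^2\ge(y\cdot D\phi)^2/Q$ for every function $\phi$. Since $\Xi+\e-c_*|y|^\beta$ has a zero minimum at $y$, we obtain
\begin{gather}
\alpha\kappa+(1-\alpha)s=\frac{y\cdot D\Xi}{\Xi}=\beta\,\frac{\Xi+\e}{\Xi},\label{eq:first}\\
\cL\Xi\ge c_*\beta(\beta-1)|y|^{\beta-2}\big|\nabla|y|\big|^2\ge(\beta-1)\frac{y\cdot D\Xi}{Q}.\label{eq:second}
\end{gather}
On the other hand, \eqref{eq:Lw} gives $\cL\psi\le n-qs+C|y|$. Using also $\psi/w=s-1+w_*/w$ and $\alpha q=(1-\alpha)(n+1)$, we compute
\begin{align*}
\psi\frac{\cL\Xi}{\Xi}&=\alpha\cL\psi+(1-\alpha)n\frac\psi w-\alpha(1-\alpha)\psi\Big|\nabla\log\frac\psi w\Big|^2\\
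&\le\alpha m-(1-\alpha)(s-1)-\alpha(1-\alpha)\frac{j^2}{\kappa}+n\frac{w_*}{w}+C\rho.
\end{align*}
Put $\delta=\beta-1-\alpha m>0$. By \eqref{eq:first} and \eqref{eq:second}, the left-hand side is at least
\begin{equation*}
(\alpha m+\delta)\Big(\alpha+(1-\alpha)\frac s\kappa\Big)\ge\alpha m-\alpha(1-\alpha)m\frac j\kappa+\alpha\delta.
\end{equation*}
Therefore,
\begin{equation}\label{eq:J}
\alpha\delta+(1-\alpha)J\le n\frac{w_*}{w}+C\rho,\qquad\text{where}\quad J=s-1+\alpha\frac{j(j-m)}{\kappa}.
\end{equation}

We use \eqref{eq:J} twice. First, $j\le\kappa$ implies $J\ge s+\alpha j^2/\kappa-1-m$. Hence $s\le C$ and $\kappa\le C$, with $C$ independent of $K$ and $\rho$. Then \eqref{eq:first} gives $\e\le C\Xi$, and $\psi\le sw$ gives $\Xi\le Cw$. Thus $w_*/w\le C/K$.

Second, we have $J\ge-w_*/w$. This is immediate if $j\notin(0,m)$. If $0<j<m$, then $s+\alpha j>1+\alpha m$ by \eqref{eq:first}, and so $s-1>\alpha(m-j)\ge\alpha j(m-j)/\kappa$. Now \eqref{eq:J} yields $\alpha\delta\le C/K+C\rho$. This is false for suitable constants $K$ and $\rho$, which proves the claim.

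For $\rho/2\le|y|\le2$, Lemma \ref{lem:zero} and \eqref{eq:hess} give $w\ge c$ and $D^2w\ge cI$. Since $y\cdot D\psi=D^2w[y]$, we get $\Xi\ge c$ on $\pa B_\rho$. Letting $\e\downarrow Kw_*$, we conclude that $|y|^\beta\le C(\Xi+w_*)$ in $B_\rho\setminus\{0\}$. By convexity, $\psi(y/2)\le\frac y2\cdot Dw(y/2)\le w(y)$, and also $w_*\le w(y/2)\le w(y)$. Hence $|y/2|^\beta\le Cw(y)$ in $B_\rho$, and the lemma follows.
\end{proof}

By Lemma \ref{lem:growth}, the ellipsoid $\cE$ of Lemma \ref{lem:section} lies in a ball of radius $Cw_0^{1/\beta}$. Looking at its longest axis, we find
\begin{equation}\label{eq:hV}
h\,|D^2v|\le Cw^{2/\beta}\quad\text{for }0<|y|\le1.
\end{equation}

\subsection{Minor estimate}

Given a unit vector $\theta\in\R^n$, we consider the Gram determinant of $\theta$ and the position vector $x$ with respect to $D^2v$, namely
\begin{equation*}
M=VP-D^2v[\theta,x]^2,\qquad\text{where}\quad V=D^2v[\theta].
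\end{equation*}

\begin{lemma}\label{lem:minor}
We have $M\le Cw^2|y|^{-2m}$ for $0<|y|\le1$.
\end{lemma}

\begin{proof}
Since $|x|\le C$, $M$ is at most a constant times the product of the two largest eigenvalues of $D^2v$. All eigenvalues are at least $cw$, and $\det D^2v\le Cw^q$. Hence
\begin{equation}\label{eq:Mcrude}
M\le Cw^{q-(n-2)}=Cw^{2-m}.
\end{equation}
This proves the lemma where $w\ge|y|^2$. Set $\lambda=2(A+m-2)>2$. We will show that
\begin{equation}\label{eq:Mfine}
M\le Cw^A|y|^{-\lambda}.
\end{equation}
Where $w\le|y|^2$, this gives $M/w^2\le C|y|^{2A-4-\lambda}=C|y|^{-2m}$, as required.

For small $\delta>0$, we maximize
\begin{equation*}
G=\log M-A\log w+\lambda\log(|y|-\delta)
\end{equation*}
over $\{\delta<|y|\le1,\ M>0\}$. On $\pa B_1$ we have $G\le C$ by Lemma \ref{lem:zero} and \eqref{eq:Mcrude}. So we may assume that the maximum is interior.

\bigskip

We regard all quantities as functions of $x=Dw(y)$. At the maximum point, choose a basis $e_1,\dots,e_n$ which is orthonormal for $D^2v$, with $e_1$ parallel to $\theta$ and $x\in\operatorname{span}\{e_1,e_2\}$. In the rest of this proof, subscripts on functions denote $x$-derivatives along this basis. Since $D_xw=D^2v\,x$, at the point we have
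\begin{equation*}
x=w_1e_1+w_2e_2,\qquad w_l=0\quad(l>2),\qquad P=w_1^2+w_2^2,\qquad M=Vw_2^2.
\end{equation*}
Put $\zeta=1/w_2$, so that $\zeta^2=V/M$. Let
\begin{equation*}
\Theta=\log\det D^2v=q\log w-\log g(Dv).
\end{equation*}
By \eqref{eq:Lw} and the chain rule, $\cL=\sum_l(\pa_{ll}-\Theta_l\pa_l)$ at the point. The Euclidean length of $D^2v\,e_l$ satisfies $|D^2v\,e_l|^2\le|D^2v|\le Cw^{1-m}\le C/w$. Together with $w_{ii}=1+\sum_lw_lv_{iil}$, this gives
\begin{equation}\label{eq:Theta}
\Theta_l=q\frac{w_l}{w}+O(w^{-\frac12}),\qquad\Theta_{ii}-\sum_l\Theta_lv_{iil}=-q\frac{w_i^2}{w^2}+O(w^{-1}).
\end{equation}

Write $x=\sum_lx^le_l$. Then $M$ is a constant multiple of $\det N$, where $N$ is the $2\times2$ Gram matrix of $e_1$ and $\zeta\sum_{l\ge2}x^le_l$ with respect to $D^2v(x)$. At the point, $N=I$ and
\begin{gather*}
\pa_lN_{ij}=v_{ijl}+2\zeta\delta_{i2}\delta_{j2}\delta_{l2},\\
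\sum_l\pa_{ll}\tr N=\sum_l(v_{11ll}+v_{22ll})+4\zeta\sum_{l\ge2}v_{2ll}+2(n-1)\zeta^2.
\end{gather*}
Define $t_i=\sum_{l>2}v_{ill}$ for $i=1,2$. Using $\sum_lv_{iill}=\Theta_{ii}+\sum_{j,l}v_{ijl}^2$, we obtain
\begin{align}
(\log M)_l&=v_{11l}+v_{22l}+2\zeta\delta_{l2},\label{eq:DM}\\
\sum_l(\log M)_{ll}&=\Theta_{11}+\Theta_{22}+\sum_{i,j\le2<l}v_{ijl}^2+\sum_{i\le2<j,l}v_{ijl}^2+4\zeta t_2+2(n-3)\zeta^2.\notag
\end{align}
Hence \eqref{eq:Theta} and $\zeta w_2=1$ imply
\begin{equation}\label{eq:LM}
\cL\log M\ge-q\frac{P}{w^2}+\sum_{i,j\le2<l}v_{ijl}^2+\sum_{i\le2<j,l}v_{ijl}^2+4\zeta t_2-C\Big(\zeta^2+\frac1w\Big).
\end{equation}

\bigskip

Let $W_l=(\log w)_l$, $Y_l=(\log(|y|-\delta))_l$, and $\eta=A-q>0$. At the maximum, $(\log M)_l=AW_l-\lambda Y_l$. By \eqref{eq:DM} and $W_l=0$ for $l>2$, the first sum in \eqref{eq:LM} is at least
\begin{equation*}
\frac{\lambda^2}{2}\sum_{l>2}Y_l^2\ge\lambda\sum_{l>2}Y_l^2.
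\end{equation*}
Next, $\Theta_i=\sum_lv_{ill}$, \eqref{eq:Theta}, and \eqref{eq:DM} give
\begin{equation*}
t_i=\lambda Y_i-\eta W_i+O(|\zeta|+w^{-\frac12})\quad\text{for }i=1,2.
\end{equation*}
Set $\Lambda=2(n-2)+\frac\eta2$. We have $t_i^2\le(n-2)\sum_{j,l>2}v_{ijl}^2$ and $\Lambda>n-2$. So Young's inequality yields
\begin{equation*}
\sum_{i\le2<j,l}v_{ijl}^2+4\zeta t_2\ge\frac1\Lambda\sum_{i\le2}(\lambda Y_i-\eta W_i)^2-C\Big(\zeta^2+\frac1w\Big).
\end{equation*}
This includes $n=2$, where $t_i=0$. Since $\lambda=\Lambda+\frac32\eta$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\lambda Y_i^2\le\frac1\Lambda(\lambda Y_i-\eta W_i)^2+\frac23\eta W_i^2.
\end{equation*}
Finally, $\cL\log w=n/w-P/w^2$, and $\cL\log(|y|-\delta)\ge-\sum_lY_l^2$ because $|y|$ is convex in $y$. Adding up, we arrive at
\begin{equation*}
0\ge\cL G\ge\frac\eta3\,\frac{P}{w^2}-C\Big(\frac VM+\frac1w\Big).
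\end{equation*}

If $V/M\ge1/w$, this shows $1/h\le CV/M$. Otherwise $P\le Cw$, so that $h\ge cw$ and $M\le VP\le CVh$. In both cases, \eqref{eq:hV} gives $M\le CVh\le Cw^{2/\beta}$. By Lemma \ref{lem:growth} and $\lambda+2=A\beta$,
\begin{equation*}
e^G\le Cw^{\frac2\beta-A+\frac\lambda\beta}=C.
\end{equation*}
Letting $\delta\to0$ proves \eqref{eq:Mfine}.
\end{proof}

\subsection{Two-point estimate}

We begin with pairs on a common level set.

\begin{lemma}\label{lem:level}
If $y,z\in\overline B_{1/2}$ are distinct and $w(y)=w(z)$, then $E(y,z)\ge c|y-z|^{1+m}$.
\end{lemma}

\begin{proof}
We first prove a pointwise statement. Let $\bar y\in B_1$, $|\theta|=1$, and $r,t>0$. Suppose that
\begin{equation}\label{eq:pointwise}
r\le C|\bar y|,\qquad h(\bar y)\le Ct,\qquad w_{\theta\theta}(\bar y)\le Ct/r^2,\qquad|w_\theta(\bar y)|\le Ct/r.
\end{equation}
We claim that $t\ge cr^{1+m}$. If $P\le w$ at $\bar y$, then $t\ge ch=cw\ge cr^\beta$, and the claim follows from \eqref{eq:beta}. So let $P>w$, and thus $h=w^2/P$. Decompose $\theta=\theta'+sx$ with $D^2v[\theta',x]=0$. Then $D^2v[\theta']=M/P$ and $s^2P\le V$. Since $\theta\cdot x=w_\theta$,
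\begin{equation*}
1=\theta\cdot\theta'+sw_\theta\le\sqrt{w_{\theta\theta}M/P}+|w_\theta|\sqrt{V/P}.
\end{equation*}
Lemma \ref{lem:minor} gives $M/P\le Ctr^{-2m}$. By \eqref{eq:hV} and Lemma \ref{lem:growth}, we have $V/P=Vh/w^2\le Cw^{2/\beta-2}\le Cr^{2-2\beta}$. Hence $1\le Ct/r^{1+m}+Ct/r^\beta$, which proves the claim.

\bigskip

Now let $y-z=r\theta$ with $|\theta|=1$, $t=E(y,z)$, and $\phi(\tau)=w(z+\tau\theta)$. Since $\phi(0)=\phi(r)$ and $\phi'(r)=t/r$, the convex function $\phi$ has oscillation at most $t$ on $[0,r]$. So $|\phi'|\le8t/r$ on $[r/8,7r/8]$, and the integral of $\phi''$ over this interval is at most $16t/r$. On a subset of length at least $r/2$, we have $|z+\tau\theta|\ge r/8$. Therefore, the segment contains a point $y_0$ with
\begin{equation*}
|y_0|\ge r/8,\qquad w_{\theta\theta}(y_0)\le32t/r^2,\qquad|w_\theta(y_0)|\le8t/r.
\end{equation*}
If $h_0=h(y_0)\le t$, then \eqref{eq:pointwise} holds at $y_0$, and we are done.

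If $h_0>t$, put $R=r\sqrt{c_0h_0/(32t)}$. The points $y_0\pm R\theta$ lie in the ellipsoid $\cE$ of Lemma \ref{lem:section}, and one of them, say $\bar y$, satisfies $|\bar y|\ge R$. By \eqref{eq:ellipsoid},
\begin{equation*}
h(\bar y)\le Ch_0,\qquad w_{\theta\theta}(\bar y)\le\frac{Ct}{r^2}\le\frac{Ch_0}{R^2},\qquad|w_\theta(\bar y)|\le\frac{8t}{r}+\frac{Ch_0}{R}\le\frac{Ch_0}{R}.
\end{equation*}
Thus \eqref{eq:pointwise} holds with $(R,h_0)$ in place of $(r,t)$, and $h_0\ge cR^{1+m}$. This means that $t\ge cr^{1+m}(h_0/t)^{\frac{m-1}{2}}\ge cr^{1+m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
Let $L_0=\sup_{B_1}|D\log g|$ and $\Psi(r)=r^{1+m}\exp(e^{L_0}r)$. For $0<r\le1$,
\begin{equation}\label{eq:mu}
\mu(r):=\frac{r\Psi''}{\Psi'}\ge m+e^{L_0}r,\qquad\text{so that}\quad\mu>m+L_0r\quad\text{and}\quad\mu\ge e^{L_0r}.
\end{equation}
Given $\e>0$, consider $\Psi(|y-z|)/(E(y,z)+\e)$ on the set of pairs in the statement. If $y\to0$, then $z\to0$ and the quotient tends to $0$. Hence its maximum $1/c_*$ is attained at some pair $y\ne z$. It suffices to show that $c_*\ge c$, with $c$ independent of $\e$.

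If $w(y)=w(z)$, this follows from Lemma \ref{lem:level}. If $|y|=\frac12$ or $|z|=\frac12$, then $w(y)\ge c$ by Lemma \ref{lem:zero}. So $D^2w\ge cI$ in $B_c(y)$, and $E(y,z)\ge c|y-z|^2\geq c|y-z|^{1+m}$. It remains to exclude the case where $y,z\in B_{1/2}$ and
\begin{equation*}
\kappa:=w(z)/w(y)<1.
\end{equation*}

In that case, $E-c_*\Psi$ has a local minimum at $(y,z)$. Write $y-z=r\theta$ with $|\theta|=1$, and let $H=D^2w(y)$ and $T_{ij}=w_{ijl}(y)(y-z)_l$. Suppose first that $\kappa>0$, so that $\tilde H=D^2w(z)$ exists. The first derivative in $y$ gives $rH\theta=c_*\Psi'\theta$. The second derivatives give
\begin{equation}\label{eq:twopoint}
(H+T)[\xi]-2H[\xi,\xi']+\tilde H[\xi']\ge c_*\Psi''\big((\xi-\xi')\cdot\theta\big)^2\quad\text{for all }\xi,\xi'\in\R^n.
\end{equation}
We express the matrices in an $H$-orthonormal basis $\xi_1,\dots,\xi_n$ with $\xi_1$ parallel to $\theta$. Then $c_*\Psi''(\xi_1\cdot\theta)^2=\mu$. Taking $(\xi,\xi')=(\xi_1,0)$, $(0,\xi_1)$, and $(\xi_j,\tilde H^{-1}H\xi_j)$ in \eqref{eq:twopoint}, we obtain
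\begin{equation*}
1+T_{11}\ge\mu,\qquad\tilde H_{11}\ge\mu,\qquad1+T_{jj}\ge\tilde H^{jj}\quad(j\ge2),
\end{equation*}
where $(\tilde H^{ij})$ is the inverse of $(\tilde H_{ij})$. By \eqref{eq:w}, $\det(\tilde H_{ij})\le\kappa^{-q}e^{L_0r}$. Hence Jacobi's identity and \eqref{eq:mu} give
\begin{equation*}
\det(\tilde H^{ij})_{i,j\ge2}=\frac{\tilde H_{11}}{\det(\tilde H_{ij})}\ge\kappa^q.
\end{equation*}
Since $q\le n-1$ and $\kappa<1$, the arithmetic-geometric mean inequality yields
\begin{equation}\label{eq:lower}
n+\sum_iT_{ii}\ge\mu+(n-1)\kappa^{\frac{q}{n-1}}\ge\mu+q\kappa.
\end{equation}
If $\kappa=0$, we vary only $y$. Then \eqref{eq:twopoint} holds with $\xi'=0$, and this again gives \eqref{eq:lower}.

On the other hand, $(y-z)\cdot Dw(y)\ge w(y)-w(z)$ by convexity. So \eqref{eq:Lw} implies
\begin{equation*}
n+\sum_iT_{ii}\le n+L_0r-q(1-\kappa)=m+L_0r+q\kappa.
\end{equation*}
This contradicts \eqref{eq:mu} and \eqref{eq:lower}.
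\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf1}

We first bound the H\"older norm of the Gauss map.

\begin{lemma}\label{lem:gauss}
Let $0<m\le2$. If $\nu,\nu'$ are outer unit normals at $X,X'\in\Sigma$, then
\begin{equation*}
|\nu-\nu'|\le C|X-X'|^{\min\{1,\frac1m\}}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $x\in\pa w(y)$ and $x'\in\pa w(z)$ in a chart. If $m\le1$, then \eqref{eq:hess} gives $D^2w\ge cI$ in $B_1$ except at one point at most. Thus $|x-x'|\ge c|y-z|$ for $y,z\in B_1$.

Let $m>1$. In the chart at $\nu_*$, take distinct $y,z\in B_{1/2}$, labeled so that $w(z)\le w(y)$. By Theorem \ref{thm:modulus},
\begin{equation*}
(x-x')\cdot(y-z)\ge E(y,z)\ge c|y-z|^{1+m},
\end{equation*}
and hence $|x-x'|\ge c|y-z|^m$. In a chart at a point of distance at least $\frac14$ from $\nu_*$, we have $D^2w\ge cI$ in $B_{1/8}$ by Lemma \ref{lem:zero} and \eqref{eq:hess}.

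This proves the estimate if $|\nu-\nu'|\le r_1$ for a small constant $r_1$. In particular, each normal cone is a ray, and the Gauss map is continuous. By Lemma \ref{lem:inradius}, $X$ and $X'$ are joined by a path in $\Sigma$ of length at most $C|X-X'|$. If $|\nu-\nu'|>r_1$, then the path contains a point whose normal has distance $r_1$ from $\nu$. Hence $|X-X'|\ge c$, and the estimate holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X_0=(x_0,v(x_0))\in\Sigma$, written in the chart at its normal. By Lemma \ref{lem:gauss}, there is a closed ball $B$ of radius $r_0$ around $x_0$ on which $|Dv|\le1$ and $Dv$ has bounded H\"older norm of exponent $\min\{1,\frac1m\}$. This proves the theorem for $1\le m\le2$.

\bigskip

Let $m<1$, and put $s=1+\frac1m=k+\gamma>2$. Define $\omega(x)=w(Dv(x))^m$ on $B$, and $Z=\{\omega=0\}$. On $B\setminus Z$, \eqref{eq:hess} gives $|D^2v|\le Cw^{1-m}$. Hence $P\le Cw^{1-m}$ and $h\ge cw^{1+m}$. By \eqref{eq:Djv},
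\begin{equation}\label{eq:decay}
|D^jv|\le Cw^{1+m-jm}=C\omega^{s-j}\quad\text{in }B\setminus Z,\qquad2\le j\le k+1.
\end{equation}
Moreover, $|D\omega|=mw^{m-1}|D^2v\,x|\le C$ there. Since $\omega$ is continuous, it is Lipschitz on $B$ with some constant $L\le C$.

Suppose that $Z\ne\emptyset$. By Lemma \ref{lem:zero}, $Dv$ equals a constant vector $y_*$ on $Z$. We extend $D^jv$ by zero on $Z$ for $2\le j\le k$. From \eqref{eq:decay} and $\omega\le L\dist(\cdot,Z)$, we get
\begin{equation*}
|Dv-y_*|\le C\dist(\cdot,Z)^{s-1},\qquad|D^jv|\le C\dist(\cdot,Z)^{s-j}\quad(2\le j\le k),
\end{equation*}
where the first bound follows by integrating from the nearest point of $Z$. Since $s-j>1$ for $j<k$ and $s>k$, it follows that $v\in C^k(B)$ and that these extensions are its derivatives.

Whether or not $Z$ is empty, let $x,x'\in B$ with $\omega(x')\le\omega(x)$. If $\omega(x)\le2L|x-x'|$, then $|D^kv(x)|+|D^kv(x')|\le C|x-x'|^\gamma$. Otherwise, $\omega\ge L|x-x'|$ on the segment from $x$ to $x'$, and \eqref{eq:decay} gives $|D^{k+1}v|\le C|x-x'|^{\gamma-1}$ there. In both cases,
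\begin{equation*}
|D^kv(x)-D^kv(x')|\le C|x-x'|^\gamma.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:pf2}

Here $m>2$ and $q>0$. A local subsolution vanishing on a line appears in \cite[Example 3.2]{BBC20}. We need an exact solution whose zero set is a compact segment. We obtain it by Perron's method with an upper obstacle, a device used by Mooney--Rakshit \cite{MR} to produce singular solutions of the Monge--Amp\`ere equation with point masses.

\subsection{Local solution}

\begin{lemma}\label{lem:local}
There are a ball $B=B_R(0)\subset\R^n$ and a nonnegative convex function $w\in C(\overline B)$ with the following properties. The set $Z=\{w=0\}$ is a compact segment of positive length in $B$, and $w$ is a smooth solution of $\det D^2w=w^{-q}$ in $B\setminus Z$.
\end{lemma}

\begin{proof}
Let $a=\frac{2(n-1)}{n+q}$, so that $a>1$ because $m>2$. Consider the Pogorelov-type function $\underline w=K|y'|^a(1+y_n^2)$. For $y'\ne0$,
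\begin{equation*}
\det D^2\underline w=2K^na^{n-1}|y'|^{-aq}(1+y_n^2)^{n-2}\big(a-1-(a+1)y_n^2\big).
\end{equation*}
If $R^2=\frac{a-1}{2(a+1)}$ and $K$ is large, then $\underline w$ is convex on $\overline B$ and $\det D^2\underline w\ge\underline w^{-q}$ off the axis $\{y'=0\}$.

Let $\Lambda=\max_{\overline B}\underline w$ and $I=\{y'=0,\ |y_n|\le R/2\}$. Denote by $\mathcal S$ the class of convex $\phi\in C(\overline B)$ such that
\begin{equation*}
\underline w\le\phi\le\Lambda,\qquad\phi=0\text{ on }I,\qquad\det D^2\phi\ge\phi^{-q}\text{ a.e. in }B.
\end{equation*}
The last condition is equivalent to the same inequality for the Monge--Amp\`ere measure. The class $\mathcal S$ contains $\underline w$ and is closed under taking the maximum of two functions. Hence $w=\sup\mathcal S$ is a locally uniform limit in $B$ of an increasing sequence in $\mathcal S$. By the weak convergence of Monge--Amp\`ere measures, $\det D^2w\ge w^{-q}$.

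Given $y_1\in\pa B$ and $\e>0$, the function
\begin{equation*}
\underline w(y)+\big(\Lambda-\e-\underline w(y_1)+Ny_1\cdot(y-y_1)\big)_+
\end{equation*}
belongs to $\mathcal S$ for large $N$, since the second term is convex and supported near $y_1$. Therefore $w\in C(\overline B)$, $w=\Lambda$ on $\pa B$, and $w\in\mathcal S$. As $w\ge\underline w$, the set $Z$ is a compact segment of the axis with $I\subset Z\subset B$.

\bigskip

Let $B'\Subset B\setminus Z$ be a ball. Solve $\det D^2\tilde w=w^{-q}$ in $B'$ with $\tilde w=w$ on $\pa B'$, and put $\tilde w=w$ outside $B'$. The comparison principle gives $\tilde w\ge w$. Hence $\tilde w$ is convex on $\overline B$, and $\det D^2\tilde w\ge w^{-q}\ge\tilde w^{-q}$ a.e. So $\tilde w\in\mathcal S$, and thus $\tilde w=w$. This shows that $\det D^2w=w^{-q}$ in $B\setminus Z$ in the sense of Aleksandrov.

Let $\ell$ support $w$ at $y_0\in B\setminus Z$, and let $\Gamma=\{w=\ell\}\subset\overline B$. Suppose that $\Gamma$ contains a point $y_1\in\pa B$. On $\pa B$, the function $w-\ell=\Lambda-\ell$ is smooth and nonnegative, and it vanishes at $y_1$. Hence, for small $t$, the convex set $\{w<\ell+t\}$ contains $y_0$ and a spherical cap of radius $c\sqrt t$ around $y_1$. Its volume is then at least $ct^{\frac{n-1}{2}}$. But the volume is at most $Ct^{\frac n2}$ by Theorem \ref{thm:B}(i), a contradiction. So $\Gamma\subset B$. If $\Gamma\ne\{y_0\}$, then all extreme points of $\Gamma$ lie in $Z$ by Theorem \ref{thm:B}(ii). This forces $\Gamma\subset Z$, which is impossible. Thus $w$ is strictly convex in $B\setminus Z$, and it is smooth there by Theorem \ref{thm:B}(iii) and the Schauder estimates.
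\end{proof}

\subsection{Closed hypersurface}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $w$, $B$, and $Z$ be as in Lemma \ref{lem:local}, and choose $R_1<R_2<R$ with $Z\subset B_{R_1}$. For $N>0$, the function
\begin{equation*}
\bar u(X)=N\Big(|X|+\sqrt{1+R_1^2}\,X_{n+1}\Big)
\end{equation*}
is the support function of a ball. It is positive outside the cone over $\overline B_{R_1}\times\{-1\}$. Put $\bar w(y)=\bar u(y,-1)$. For large $N$, we have $\bar w<-1$ on $Z$, and $\bar w>1+\max w$ for $|y|\ge R_2$.

Take a smooth convex function $\chi$ on $\R$ with $\chi(s)=|s|$ for $|s|\ge1$, and define
\begin{equation*}
w^*=\tfrac12\big(w+\bar w+\chi(w-\bar w)\big)\quad\text{in }B.
\end{equation*}
Then $w^*\ge\max\{w,\bar w\}$, $w^*=w$ near $Z$, and $w^*=\bar w$ for $|y|\ge R_2$. In $B\setminus Z$, the function $w^*$ is smooth and positive, and
\begin{equation*}
D^2w^*\ge\tfrac12(1+\chi')D^2w+\tfrac12(1-\chi')D^2\bar w>0.
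\end{equation*}
Let $u$ be the $1$-homogeneous function which equals $w^*$ on $B\times\{-1\}$ and equals $\bar u$ outside the cone over this set. It is locally convex on $\R^{n+1}\setminus\{0\}$, and hence convex. Since $u\ge\max\{\bar u,0\}$, it is the support function of a convex body $\Omega$ containing the origin. It vanishes exactly on the two-dimensional cone over $Z\times\{-1\}$. So the origin lies on $\pa\Omega$, and this cone is the normal cone there.

On $\bS^n\cap\{u>0\}$, define $f=u^q\det(u_{ij}+u\delta_{ij})$, which is positive and smooth. Near $\{u=0\}$, comparing with \eqref{eq:w} shows that $f=(1+|y|^2)^{\frac{m+2}{2}}$ in the chart. Hence $f$ extends to a positive smooth function on $\bS^n$. The identity \eqref{eq:gen} holds on $\{u>0\}$ by the definition of $f$, and both of its sides vanish on $\{u=0\}$. Therefore $\pa\Omega$ is a generalized solution to \eqref{eq:MA}.
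\end{proof}

\end{document}
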